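# One intermediate scale suffices: a short proof of the Fässler–Violo theorem on $\iota$-numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fässler and Violo proved that a $k$-regular set in $\mathbb R^n$ is uniformly rectifiable if and only if its $\iota$-numbers satisfy a geometric lemma with exponent $1$. The core of their work is a metric-space theorem that passes from $\beta$-numbers to $\iota$-numbers and halves the exponent. Their proof follows approximating planes through all scales between the distance of two points and the size of a cube. We show that a single plane, taken at the geometric mean of these two scales, is enough. This gives short proofs of both theorems, with fewer axioms and a larger range of exponents.

## 1. Introduction

### Definitions

We use the setting of [FV2]. Let $(X,d)$ be a metric space and let $E\subset X$ be *$s$-regular*, $s>0$. This means that $E$ is closed, $\operatorname{diam}E>0$, and $\mu=\mathcal H^s|_E$ satisfies
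$$C_E^{-1}r^s\le\mu(B(x,r))\le C_Er^s\qquad(x\in E,\ 0<r<2\operatorname{diam}E).$$

A *dyadic system* $\Delta$ consists of nested Borel partitions $\Delta_j$ of $E$, one for each integer $j$ with $2^{-j}\le\operatorname{diam}E$. Each *cube* $Q\in\Delta_j$ has side $\ell(Q)=2^{-j}$, has diameter at most $\ell(Q)/c_0$, and contains a ball of $E$ of radius $c_0\ell(Q)$. Here $c_0=c_0(s,C_E)\le\frac12$ is fixed small enough that such systems exist [Ch]. A cube is understood to carry its generation. A given set occurs in boundedly many generations, so this convention affects the sums below only by a bounded factor.

Write $\Delta(Q)$ for the family consisting of $Q$ and its descendants, and put
$$2Q=\{x\in E:d(x,Q)\le\operatorname{diam}Q\}.$$

Let $\mathcal V$ be a nonempty family of nonempty subsets of $X$, called *planes*, each equipped with a $1$-Lipschitz map $\pi_V:X\to V$. Put
$$\delta_V(x,y)=d(x,y)-d(\pi_Vx,\pi_Vy)\in[0,d(x,y)].$$
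For $1\le p<\infty$ and a bounded Borel set $S\subset E$ of positive measure, define
$$\beta_{p,V}(S)^p=\frac1{\mu(S)}\int_S\Big(\frac{d(x,V)}{\operatorname{diam}S}\Big)^pd\mu(x),\qquad
\iota_{p,V}(S)^p=\frac1{\mu(S)^2}\iint_{S\times S}\Big(\frac{\delta_V}{\operatorname{diam}S}\Big)^pd\mu\,d\mu .$$
Set $\beta_p=\inf_V\beta_{p,V}$ and $\iota_p=\inf_V\iota_{p,V}$. The *geometric lemma* $E\in\mathrm{GLem}(h,q,M)$ means that
$$\sum_{Q\in\Delta(Q_0)}h(2Q)^q\mu(Q)\le M\mu(Q_0)$$
for every dyadic system and every cube $Q_0$ in it. We omit $M$ when its value is not specified.

### Results

**Theorem A.** *Let $1\le p<\infty$. Suppose that $\angle:\mathcal V\times\mathcal V\to[0,\infty)$ vanishes on the diagonal and satisfies the following for all $V,W\in\mathcal V$.*

**(P)** *If $x,y\in E$ and $C_P\max\{d(x,V),d(y,V)\}\le d(x,y)$, then*
$$d(x,y)^2\le d(\pi_Wx,\pi_Wy)^2+C_P^2\big(\angle(V,W)\,d(x,y)+d(x,V)+d(y,V)\big)^2.$$

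**(T)** *For every dyadic cube $R$,*
$$\angle(V,W)\le C_T\big(\beta_{2p,V}(2R)+\beta_{2p,W}(2R)\big).$$

*Let $q>p/3$, or let $q>0$ be arbitrary if $p<s$. Then*
$$E\in\mathrm{GLem}(\beta_{2p},2q,M)\ \Longrightarrow\ E\in\mathrm{GLem}(\iota_p,q,CM),$$
*where $C$ depends only on $s,C_E,p,q,C_P,C_T$.*

**Theorem B.** *Let $1\le k<n$ be integers and let $E\subset\mathbb R^n$ be $k$-regular. Let $\mathcal V$ consist of the affine $k$-planes, with their orthogonal projections. For $p,q$ as in Theorem A with $s=k$,*
$$E\in\mathrm{GLem}(\beta_{2p},2q)\iff E\in\mathrm{GLem}(\iota_p,q),$$
*and the best constants are comparable up to factors depending only on $k,C_E,p,q$. In particular, $E$ is uniformly $k$-rectifiable if and only if $E\in\mathrm{GLem}(\iota_1,1)$, quantitatively.*

As in [FV2], the last sentence follows from the case $p=q=1$ and the classical theorem of David and Semmes [DS1], [DS2, I.1.4]. In its usual dyadic form, that theorem says: *a $k$-regular set $E\subset\mathbb R^n$ is uniformly $k$-rectifiable, that is, has big pieces of Lipschitz images of $\mathbb R^k$, if and only if $E\in\mathrm{GLem}(\beta_2,2)$, with quantitative control of the constants.* This theorem and the existence of dyadic systems are the only results we quote.

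### Previous work and what is new

The characterization in Theorem B is due to Fässler and Violo [FV2]. So is Theorem A, for $q\ge p$ and, when $p<s$, for $q\ge1$. They also assume a triangle inequality for $\angle$. In place of (T) they assume a tilting estimate for pairs of dilated cubes $\lambda_1Q_1\subset\lambda_0Q_0$. Its special case $Q_0=Q_1$, $\lambda_0=\lambda_1=2$ gives (T), because $\beta_{p,V}\le\beta_{2p,V}$. Thus Theorem A contains their abstract theorem.

The difficulty, as they show, is that the pointwise bound $\iota_p\lesssim\beta_{2p}^2$ can fail when $p\ge s$. It fails already for two parallel lines in the plane.

To my knowledge, the proof in [FV2] is the only previous one. It builds on Violo's argument for $L^\infty$ coefficients [V]. Related papers treat intrinsic $\iota$-numbers of $1$-regular sets in metric spaces [FV1], sufficient conditions for uniform rectifiability in Heisenberg groups [FPZ], and stability of geometric lemmas under big pieces [CFZ].

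Consider two points at distance $t$ in a cube of side $r$. The proofs in [V, FV2] take a good plane at scale $t$ and connect it to a good plane at scale $r$ by a chain of about $\log(r/t)$ planes. In [FV2] one then distinguishes cases according to the sum of the $\beta$-numbers along the chain, counts the chains through each cube, and rearranges the resulting multiple sums.

**The new idea is to use just one plane, at scale $\sqrt{tr}$.** Comparing this plane directly with the plane at scale $r$ loses a factor $r/t$ in the squared angle. But the squared angle enters the normalized distortion with a factor $t/r$, so the loss cancels. Pairs at distance about $t$ make up a fraction $O((t/r)^s)$ of all pairs, and this gives summability.

There are therefore no chains to build, classify or count. This is why neither the triangle inequality for angles nor tilting between different cubes is needed. The extension to all $q>p/3$ requires no additional work.

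The Euclidean part is shorter as well. In [FV2], both the tilting estimate and the converse implication use selections of quantitatively independent points, and the converse also uses volumes of simplices. Here tilting follows by considering one affine function, and the converse follows directly from Pythagoras' theorem. I claim no priority for these elementary Euclidean facts; compare [DS1, Lemma 5.13] and, in Heisenberg groups, [FPZ]. The use of (P), the grouping of pairs by distance, and the easy case $p<s$ are taken from [V, FV2].

## 2. Proof of Theorem A

Implicit constants depend only on the parameters listed in the theorem. Fix a dyadic system. By regularity, there is $c=c(s,C_E)\in(0,1)$ such that
$$c\,\ell(Q)\le\operatorname{diam}Q\le\operatorname{diam}2Q\lesssim\ell(Q),\qquad\mu(Q)\approx\mu(2Q)\approx\ell(Q)^s.$$
Since the cubes of one generation are disjoint, comparing measures shows that
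$$\text{a set of diameter}\lesssim2^{-j}\text{ meets }2Q\text{ for only}\lesssim1\text{ cubes }Q\in\Delta_j.\tag{1}$$
Put
$$\mathcal N(Q)=\{R\in\Delta:\ \ell(R)\le\ell(Q),\ R\cap2Q\ne\emptyset\}.$$
For the same reason, $\mathcal N(Q)$ contains $\lesssim2^{is}$ cubes of side $2^{-i}\ell(Q)$.

Let $\widehat Q$ be the ancestor of $Q$ of side $2^N\ell(Q)$, or $\widehat Q=E$ if there is no such generation. The sets $2R$ with $R\in\mathcal N(Q)$ lie within distance $\lesssim\ell(Q)$ of $Q$. We can therefore fix $N=N(s,C_E)$ so that they all lie in $2\widehat Q$. In both cases $2\widehat Q$ has diameter $\approx\ell(Q)$ and measure $\approx\ell(Q)^s$.

### Step 1. The distortion of one pair

For distinct $x,y\in E$ and all planes $V,W$,
$$\delta_W(x,y)\lesssim d(x,y)\,\angle(V,W)^2+\frac{d(x,V)^2+d(y,V)^2}{d(x,y)}.\tag{2}$$
Indeed, $d(x,y)\,\delta_W(x,y)\le d(x,y)^2-d(\pi_Wx,\pi_Wy)^2$. If the hypothesis of (P) holds, apply (P) to the right side. Otherwise the right side is at most $d(x,y)^2<C_P^2\max\{d(x,V),d(y,V)\}^2$.

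This already settles the case $p<s$. Summing over dyadic annuli then gives
$$\int_{2Q}d(x,y)^{-p}\,d\mu(y)\lesssim\ell(Q)^{s-p}\qquad(x\in2Q).$$
By (2) with $V=W$ and symmetry in $x,y$,
$$\iint_{2Q\times2Q}\delta_W^p\,d\mu\,d\mu\lesssim\ell(Q)^{s-p}\int_{2Q}d(x,W)^{2p}\,d\mu(x).$$
Hence $\iota_p(2Q)\lesssim\beta_{2p}(2Q)^2$, which gives the conclusion for every $q>0$. It remains to treat $q>p/3$, with $p$ arbitrary.

### Step 2. One intermediate scale

**Lemma 1.** *For every cube $Q$,*
$$\iota_p(2Q)^p\lesssim\beta_{2p}(2\widehat Q)^{2p}+\sum_{R\in\mathcal N(Q)}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{3s}\beta_{2p}(2R)^{2p}.\tag{3}$$

*Proof.* Rescale the metric so that $\ell(Q)=1$. Fix a plane $W$ and put
$$I=\int_{2\widehat Q}d(z,W)^{2p}\,d\mu(z)\approx\beta_{2p,W}(2\widehat Q)^{2p}.$$
We estimate the integral of $\delta_W^p$ over $2Q\times2Q$. By (2) with $V=W$, the pairs with $d(x,y)>c$ contribute $\lesssim I$.

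Every other pair of distinct points satisfies $c4^{-i-1}<d(x,y)\le c4^{-i}$ for some $i\ge0$. Assign it to the cube $R\in\mathcal N(Q)$ of side $2^{-i}$ that contains $x$. The pair then belongs to
$$A_R=\{(x,y)\in R\times E:\ c\rho^2/4<d(x,y)\le c\rho^2\},\qquad\rho=\ell(R)\le1.$$
Since $c\rho^2\le\operatorname{diam}R$, we have $A_R\subset2R\times2R$. Every section of $A_R$, with either $x$ or $y$ fixed, has measure $\lesssim\rho^{2s}$.

For any plane $V$ and any $(x,y)\in A_R$, inequality (2) reads
$$\delta_W(x,y)\lesssim\big(\rho\,\angle(V,W)\big)^2+\Big(\frac{d(x,V)}\rho\Big)^2+\Big(\frac{d(y,V)}\rho\Big)^2.$$
Integrate the $p$-th power, then use (T) and $\rho\le1$:
$$\begin{aligned}
\iint_{A_R}\delta_W^p\,d\mu\,d\mu
&\lesssim\rho^{2s}\mu(2R)\Big(\rho^{2p}\angle(V,W)^{2p}+\beta_{2p,V}(2R)^{2p}\Big)\\
&\lesssim\rho^{2s}\mu(2R)\Big(\rho^{2p}\beta_{2p,W}(2R)^{2p}+\beta_{2p,V}(2R)^{2p}\Big)\\
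&\approx\rho^{2s}\int_{2R}d(z,W)^{2p}\,d\mu(z)+\rho^{3s}\beta_{2p,V}(2R)^{2p}.
\end{aligned}$$
Take the infimum over $V$ and sum over $R\in\mathcal N(Q)$. The second terms give the sum in (3). In each generation the sets $2R$ lie in $2\widehat Q$ and have bounded overlap by (1). So the first terms add up to $\lesssim\sum_{i\ge0}4^{-is}I\lesssim I$. Taking the infimum over $W$ proves (3). $\square$

### Step 3. Summation

Write $b(R)=\beta_{2p}(2R)^{2q}$ and $\gamma=3s\min\{1,q/p\}-s$. Since $q>p/3$, we have $\gamma>0$.

Raise (3) to the power $q/p$. If $q\ge p$, use Jensen's inequality, noting that the weights in (3) have total mass $\lesssim\sum_{i\ge0}2^{is}2^{-3is}\lesssim1$. If $q<p$, use the subadditivity of $t\mapsto t^{q/p}$. Since $\mu(Q)(\ell(R)/\ell(Q))^s\approx\mu(R)$, we obtain
$$\iota_p(2Q)^q\mu(Q)\lesssim b(\widehat Q)\mu(Q)+\sum_{R\in\mathcal N(Q)}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^\gamma b(R)\mu(R).\tag{4}$$
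Now sum (4) over $Q\in\Delta(Q_0)$.

*The first term.* We always have $b(\widehat Q)\le M$, by keeping a single term of the geometric lemma. This includes the case $\widehat Q=E$: as $c_0\le\frac12$, replacing the top generation of $\Delta$ by $\{E\}$ gives another dyadic system. Below the first $N$ generations of $\Delta(Q_0)$, we have $\widehat Q\in\Delta(Q_0)$, and the cubes $Q$ with a given $\widehat Q=P$ partition $P$. Thus
$$\sum_{Q\in\Delta(Q_0)}b(\widehat Q)\mu(Q)\le NM\mu(Q_0)+\sum_{P\in\Delta(Q_0)}b(P)\mu(P)\le(N+1)M\mu(Q_0).$$

*The second term.* Every $R$ that occurs belongs to $\mathcal N(Q_0)$. By (1), a given $R$ occurs for $\lesssim1$ cubes $Q$ of each side $2^i\ell(R)$, $i\ge0$. The total is therefore
$$\lesssim\sum_{i\ge0}2^{-i\gamma}\sum_{R\in\mathcal N(Q_0)}b(R)\mu(R)\lesssim M\mu(Q_0).$$
For the last inequality, apply the geometric lemma to each of the boundedly many cubes $P$ of side $\ell(Q_0)$ that meet $2Q_0$. The families $\Delta(P)$ cover $\mathcal N(Q_0)$.

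This proves Theorem A. $\blacksquare$

## 3. Proof of Theorem B

For an affine $k$-plane $V$, let $P_V$ be the orthogonal projection onto its direction space, and let $P_V^\perp=\mathrm{Id}-P_V$. Pythagoras' theorem gives
$$|x-y|^2-|\pi_Vx-\pi_Vy|^2=|P_V^\perp(x-y)|^2.\tag{5}$$

### From $\iota$ to $\beta$

The right side of (5) equals $d(x,V_y)^2$, where $V_y$ is the translate of $V$ through $y$. For $x,y\in S$, the left side is at most $2\operatorname{diam}(S)\,\delta_V(x,y)$. Hence
$$\Big(\frac{d(x,V_y)}{\operatorname{diam}S}\Big)^{2p}\le\Big(\frac{2\,\delta_V(x,y)}{\operatorname{diam}S}\Big)^p.$$
For each $y$, the average of the left side over $x\in S$ is at least $\beta_{2p}(S)^{2p}$. Averaging over $y$ and taking the infimum over $V$ gives
$$\beta_{2p}(S)^2\le2\,\iota_p(S).$$
So $\mathrm{GLem}(\iota_p,q,M)$ implies $\mathrm{GLem}(\beta_{2p},2q,2^qM)$.

### From $\beta$ to $\iota$

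We apply Theorem A with the operator norm
$$\angle(V,W)=\|P_W^\perp P_V\|=\|P_VP_W^\perp\|\in[0,1],$$
which vanishes when $V=W$. Condition (P) holds with $C_P=1$, by (5) and
$$|P_W^\perp(x-y)|\le|P_W^\perp P_V(x-y)|+|P_V^\perp(x-y)|\le\angle(V,W)|x-y|+d(x,V)+d(y,V).$$
For (T) we use the standard fact that a $k$-regular set cannot concentrate near a plane of lower dimension.

**Lemma 2.** *Let $S=2R$ for a cube $R$, and let $L$ be an affine subspace of dimension at most $k-1$. Then*
$$\frac1{\mu(S)}\int_S\Big(\frac{d(z,L)}{\operatorname{diam}S}\Big)^{2p}d\mu(z)\gtrsim1.$$

*Proof.* Let $D=\operatorname{diam}S$ and $0<\eta<1$. The orthogonal projection of $S$ to $L$ is covered by $\lesssim\eta^{1-k}$ sets of diameter at most $\eta D$. So $\{z\in S:d(z,L)\le\eta D\}$ is covered by $\lesssim\eta^{1-k}$ sets of diameter at most $3\eta D$, and has measure $\lesssim\eta D^k\approx\eta\mu(S)$. For a small $\eta=\eta(k,C_E)$, this measure is at most $\mu(S)/2$. The average is then at least $\eta^{2p}/2$. $\square$

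To prove (T), we may assume that $\alpha=\angle(V,W)>0$. Choose a unit vector $u$ orthogonal to $W$ with $|P_Vu|=\alpha$. Fix $w\in W$ and put $h(z)=\langle z-w,u\rangle$.

The function $h$ is $1$-Lipschitz and vanishes on $W$. Its restriction to $V$ is affine, with gradient of length $\alpha$. Thus $L=V\cap\{h=0\}$ is a $(k-1)$-plane, and $|h(v)|=\alpha\,d(v,L)$ for $v\in V$. For every $z\in\mathbb R^n$ it follows that
$$\alpha\,d(z,L)\le d(z,V)+|h(\pi_Vz)|\le2\,d(z,V)+d(z,W).$$
Take $L^{2p}$ averages over $2R$ and apply Lemma 2. This gives (T), with $C_T$ independent of $n$.

Theorem A now yields the remaining implication. The case $p=q=1$, together with the David–Semmes theorem, gives the characterization of uniform rectifiability. $\blacksquare$

## 4. Supplement: arbitrary maps in place of projections

This section is not needed for Theorems A and B. Fässler and Violo also show that the Euclidean characterization remains true if the projections in the definition of $\iota_p$ are replaced by arbitrary Borel maps into Euclidean $\mathbb R^k$. That change can only decrease $\iota_p$, so it suffices to prove the inequality below.

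As in [FV2], we use volumes of simplices. We average over the vertices rather than select them, an idea familiar from [LW] and from volume sampling [DRVW].

**Proposition 3.** *In the setting of Theorem B, let $S=2Q$, rescaled to have diameter $1$, and let $\nu=\mu|_S/\mu(S)$. For a Borel map $f:S\to\mathbb R^k$, put*
$$e(x,y)=\big||x-y|-|f(x)-f(y)|\big|,\qquad\varepsilon=\|e\|_{L^p(\nu\times\nu)}.$$
*Then $\beta_{2p}(S)^2\lesssim\varepsilon$, with a constant depending only on $k,C_E,p$.*

*Proof.* Assume $\varepsilon<\infty$, and choose $a\in S$ with $\|e(\cdot,a)\|_{L^p(\nu)}\le\varepsilon$. After translations, $a=0$ and $f(0)=0$. Let $g(x)\in\mathbb R^k$ have length $|x|$ and the direction of $f(x)$, using a fixed direction when $f(x)=0$. Then $|g(x)-f(x)|=e(x,0)$, so
$$|\langle x,y\rangle-\langle g(x),g(y)\rangle|=\tfrac12\big||x-y|^2-|g(x)-g(y)|^2\big|\le\tfrac32\big(e(x,y)+e(x,0)+e(y,0)\big).$$

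Let $G=\det(\langle x_i,x_j\rangle)$ be the Gram determinant of $x_1,\dots,x_{k+1}\in S$. The Gram determinant of $g(x_1),\dots,g(x_{k+1})\in\mathbb R^k$ is zero. The two Gram matrices have the same diagonal and have entries in $[-1,1]$, where the determinant is Lipschitz. Therefore
$$G\lesssim\sum_{i\ne j}e(x_i,x_j)+\sum_ie(x_i,0),\qquad\text{and so}\qquad\int G^p\,d\nu^{k+1}\lesssim\varepsilon^p.$$

On the other hand,
$$G=\prod_{i=1}^{k+1}d\big(x_i,\operatorname{span}(x_1,\dots,x_{i-1})\big)^2.$$
Integrate $G^p$ in the order $x_{k+1},x_k,\dots,x_1$. The first integration gives a factor at least $\beta_{2p}(S)^{2p}$, because $\operatorname{span}(x_1,\dots,x_k)$ lies in a $k$-plane. Each later integration gives a factor $\gtrsim1$ by Lemma 2. Hence $\beta_{2p}(S)^{2p}\lesssim\varepsilon^p$. $\square$
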